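\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=151mm,hcentering,vmargin={24mm,32mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ordo}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hd}{\hat d}

\title{Awake complexity of maximal matching via identifier scanning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study maximal matching in the sleeping model, where a node pays only for the rounds in which it is awake. We show that a maximal matching can be computed with high probability so that every node is awake for $\ordo(\log\log n)$ rounds, and the average node for $\ordo(1)$ rounds in expectation. The algorithm uses $\ordo(\log n)$-bit messages and polylogarithmically many rounds. The first bound improves exponentially on the previous bound $\ordo(\log n)$, and the second answers a question of Ghaffari and Portmann. We also give a deterministic algorithm, with large messages, whose awake complexity is $\ordo(\log n/\log\log n)$.
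\end{abstract}

\textbf{Keywords:} distributed computing, sleeping model, awake complexity, maximal matching

\section{Introduction}

In a battery-powered network, a node spends most of its energy on being awake, whether or not it has anything to say. The \emph{sleeping model} measures this cost. Computation proceeds in synchronous rounds, a node may sleep through any rounds it chooses, and messages sent to a sleeping node are lost. One then counts (1) the largest number of rounds in which any single node is awake and (2) the average of this number over the nodes.

The model was introduced in \cite{CGP}, which showed that a maximal independent set (MIS) can be found with $\ordo(1)$ awake rounds on average. The worst-case bound for MIS was later reduced to $\ordo(\log\log n)$ in \cite{DMP}. These results do not transfer to \emph{maximal matching}. A maximal matching is an MIS of the line graph, but a node that simulates its edges must be awake whenever any one of them is. To our knowledge, the best worst-case bound for maximal matching on general graphs has remained the $\ordo(\log n)$ of Israeli and Itai \cite{II}, whose algorithm makes no use of sleep. Ghaffari and Portmann \cite[Section~1.3]{GP22} asked whether maximal matching admits a constant average, and they obtained one for approximate maximum matching.

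In this paper, we obtain both bounds for maximal matching, with a single algorithm. We also get below $\log n$ without randomness. In the statements, $n$ is a known upper bound on the number of nodes.

\smallskip
\noindent
\textbf{Theorem \ref{thr:main}.} \emph{There is a randomized algorithm that computes a maximal matching with high probability and has awake complexity $\ordo(\log\log n)$ and node-averaged awake complexity $\ordo(1)$. It uses $\ordo(\log n)$-bit messages and $(\log n)^{\ordo(1)}$ rounds.}

\smallskip
\noindent
\textbf{Theorem \ref{thr:det}.} \emph{With messages of unbounded size, a maximal matching can be computed deterministically with awake complexity $\ordo(\log n/\log\log n)$ in $n^{\ordo(1)}$ rounds.}

\smallskip

Our first ingredient resembles the use of clocks by Ahvonen, Heiman, Hella and Kuusisto \cite{AHHK}, who translate message passing circuits into small logic programs. One of their clocks activates the layers of a circuit one at a time. Another scans through all possible identifiers, and a node is heard only when the clock shows its identifier. There the clocks trade time for program size. We use a single clock to trade time for energy. A node draws a short random identifier, its \emph{ticket}, which names one step of a long process, and it reports only on that step. Each step is thus evaluated from its own sample of nodes. All nodes read the reports afterwards and reconstruct what would have happened to them.

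Such a rehearsal tells which nodes should be matched, but it does not give them partners. Our second ingredient is a rounding procedure that finds the partners. It works through batches of geometrically decreasing size, and the nodes that have been unlucky for too long are all served by the next batch. The two ingredients together reduce the maximum degree from $\Delta$ to $\Delta^{1-\Omega(1)}$. Moreover, \emph{every node that is awake for more than a constant number of rounds gets matched}. Hence a node pays the larger price only once in $\ordo(\log\log n)$ repetitions.

We have not optimized constants, and the exponent in our round complexity is large. The question in \cite{GP22} adds that the number of rounds should ideally be $\ordo(\log n)$. We do not achieve this, and we prove no lower bounds.

\medskip
\noindent
\textbf{Related work.} Without sleep, maximal matching needs $\Omega(\sqrt{\log n/\log\log n})$ rounds \cite{KMW}. With sleep and large messages, every computable problem has deterministic awake complexity $\ordo(\log n)$ \cite{BM}. The paper \cite{BFOR} improves this to $\ordo(\sqrt{\log n}\log^* n)$ for a class of greedy problems that contains MIS but not maximal matching. For radio networks, where messages collide, \cite{DGHP} computes a maximal matching with energy $\ordo(\log n\log\Delta)$.

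The closest works are \cite{GP22}, \cite{DMP} and \cite{GP23}. The last two rest on the fact that an MIS of a random sample of nodes leaves a graph of small degree. A maximal matching of a sample removes no nodes outside the sample, so we need a different mechanism.

Several of our tools come from elsewhere. The binary timetable in Lemma~\ref{lem:scan} is from \cite{BM} and is used in \cite{DMP}. Estimating degrees from samples, splitting the nodes into independent groups and reducing the degree polynomially are familiar from parallel algorithms \cite{GU,CLMMOS,BHH}. Section~\ref{sec:small} follows the treatment of MIS in \cite{GP23}. It combines shattering \cite{BEPS,Gha16} (see also \cite{GHMN}), parallel trials \cite{Gha19} and trees of the kind built in \cite{BM,AMP}. Section~\ref{sec:average} uses the connection of random greedy independent sets to vertex covers \cite{Veldt} and fractional matchings \cite{ABKNS}, and a two-call recursion in the style of \cite{KKT,CGP}. Theorem~\ref{thr:det} combines a variant of the clustering in \cite{BFOR} with the algorithm of \cite{PR}. We prove the versions that we need.

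\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$ and $N(v)$ for the set of neighbours of $v$. For a set $D$ of nodes, $N(D)$ is the union of their neighbourhoods. The notation $x=y\pm r$ means $|x-y|\le r$, and $\log$ has base two.

\subsection{The sleeping model}

A \textbf{network} is a simple undirected graph with at most $n$ nodes, which have distinct identifiers of $\ordo(\log n)$ bits. All nodes know $n$, which we may assume to be sufficiently large. In each round a node is \textbf{awake} or \textbf{asleep}. An awake node knows the round number, may compute without restriction, and decides when it will next be awake. It may also send a message to each neighbour, and the message arrives if that neighbour is awake. Messages have $\ordo(\log n)$ bits, except in Section~\ref{sec:det}. Randomness is private.

The \textbf{awake complexity} of an algorithm is the maximum number of rounds in which a single node is awake. Its \textbf{node-averaged awake complexity}, or \textbf{cost} for short, is at most $c$ if on every network with $m\le n$ nodes the expected sum of the awake times is at most $cm$.

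A matching is computed when each node knows its partner, if it has one. The \textbf{remaining graph} is the subgraph induced by the unmatched nodes, and the matching is \textbf{maximal} if this graph has no edges. All our procedures last for a number of rounds that is known in advance. They can therefore be run one after another, and on induced subgraphs.

\subsection{Probability estimates}

We fix $\Lambda=\lceil c_0\ln n\rceil\ge 1000$ for a large constant $c_0$. An event holds \textbf{with high probability} (w.h.p.) if it fails with probability at most $n^{\ordo(1)}e^{-\Lambda/2}$, where the exponent does not depend on $c_0$. We take union bounds over polynomially many such events without comment.

Let $X$ be a sum of independent variables with values in $[0,\rho]$, and let $\E X\le\mu$. The Chernoff bound states that
\begin{equation}\label{eq:chernoff}
\Pr\bigl(|X-\E X|\ge r\bigr)\le 2\exp\bigl(-r^2/(3\rho\mu)\bigr)\qquad\text{for }0\le r\le\mu .
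\end{equation}
We also use Le Cam's inequality \cite{LeCam}. A sum of independent Bernoulli variables with means $p_i$ is within total variation distance $\sum_i p_i^2$ of the Poisson distribution with mean $\sum_i p_i$. Poisson distributions with means $\lambda$ and $\lambda'$ are within distance $|\lambda-\lambda'|$ of each other.

\section{Two tools}

\subsection{Scanning tickets with a clock}

Suppose that some nodes hold a \textbf{ticket} from $[T]$, where $T\le n$. Tickets need not be distinct. Each holder must compute one bit, which may depend on its own data and on the tickets and bits of its neighbours with \emph{smaller} tickets. A scan as in \cite{AHHK} does this if everybody stays awake. The next lemma shows that a holder can sleep through nearly all of the scan.

\begin{lemma}\label{lem:scan}
The bits can be computed in $\ordo(T)$ rounds so that a node with ticket $t$ is awake for $\ordo(\log(T-t+2))$ rounds and a node without a ticket for one round. At the end, every node knows the tickets and bits of all its neighbours.
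\end{lemma}

\begin{proof}
First suppose that the tickets are $k$-bit strings. Let a clock run through these strings in increasing order, one per round. A node with ticket $j$ listens in the rounds obtained from $j$ by replacing a possibly empty suffix with zeros. It computes its bit at the end of round $j$. It announces its ticket and bit in the rounds obtained from $j$ by changing some $0$ to $1$ and all later bits to $0$. These rounds come after round $j$. If $i<j$, then $i=x0y$ and $j=x1y'$ for some strings $x,y,y'$, and the holder of $j$ hears the holder of $i$ in round $x10\cdots0$. A holder is awake for at most $2k+1$ rounds.

In general, let block $k$ consist of the tickets $t$ with $2^k\le T-t+1<2^{k+1}$. We process the blocks as above, in decreasing order of $k$. Each block is preceded by a round in which its holders listen and the holders from all earlier blocks announce. In one final round, everybody is awake and all holders announce. A holder from block $k$ is awake for $\ordo(k+1)$ rounds.
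\end{proof}

\subsection{Reserving partners}

The second tool serves a whole set of nodes at once when partners are plentiful. Let $X$ and $Y$ be disjoint sets of nodes, and let each $x\in X$ know a nonempty \textbf{list} $F(x)\subseteq N(x)\cap Y$. The \textbf{congestion} at $y\in Y$ is the sum of $1/|F(x)|$ over all $x$ with $y\in F(x)$.

\begin{lemma}\label{lem:reserve}
If the congestion is at most $1/\Lambda$ everywhere, then in three rounds, w.h.p., every $x\in X$ reserves a node of $F(x)$. No node is reserved twice.
\end{lemma}

\begin{proof}
Each $x$ sends $|F(x)|$ to its list. Each $y$ makes at most one offer, choosing each $x$ that lists it with probability $\Lambda/|F(x)|$. These probabilities sum to at most one. Each $x$ accepts one offer. It receives none with probability $(1-\Lambda/|F(x)|)^{|F(x)|}\le e^{-\Lambda}$.
\end{proof}

\section{Reducing the maximum degree}\label{sec:degree}

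We pass from a graph to a matching through an intermediate object. Informally, it is an almost perfect fractional matching with small weights, in which a node may leave a declared part of its capacity unused.

\begin{definition}
A \textbf{$\delta$-plan} on a set $Z$ of nodes consists of symmetric \textbf{weights} $w(u,v)\in[0,\delta]$ for $u,v\in Z$, which are zero on non-adjacent pairs, and a \textbf{slack} $s(v)\in[0,1]$ for each $v\in Z$. Writing $w(v,U)=\sum_{u\in U}w(u,v)$, we require
\[
w(v,Z)+s(v)=1\pm\delta\qquad\text{for all }v\in Z .
\]
Each node knows its slack and the weights of its edges.
\end{definition}

\subsection{From a plan to a matching}

As an example, take a $\Delta$-regular graph with weights $1/\Delta$ and no slack. A round of random proposals matches a constant fraction of the nodes. To leave only a polynomially small fraction unmatched in this way, the unluckiest nodes would have to try $\Omega(\log\Delta)$ times. We let them try only $\ordo(\log\log n)$ times. By then they are so rare that a small fresh batch has enough partners for all of them, and the rest of that batch takes over. For this to continue, the surviving nodes must stay evenly spread over all neighbourhoods.

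\begin{lemma}\label{lem:round}
Given a $\delta$-plan on $Z$ with $1/n\le\delta\le\Lambda^{-200}$, we can compute in $\ordo(\log n)$ rounds a matching within $Z$ and a set $W\subseteq Z$ with the following properties.
\begin{enumerate}
\item The nodes join $W$ independently, each with probability at most $\delta^{1/400}$.
\item W.h.p., every unmatched node of $Z\setminus W$ has positive slack.
\item The nodes of $W$ are awake for $\ordo(1)$ rounds and the others for $\ordo(\log\log n)$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
A node \textbf{leaves} the procedure by being matched or by being \textbf{dismissed}. Only nodes of positive slack will be dismissed. We call $U\subseteq Z$ \textbf{$(\alpha,\eps)$-uniform} if
\[
w(v,U)=\alpha\,(1-s(v)\pm\eps)\qquad\text{for all }v\in Z .
\]
The set $Z$ is $(1,\delta^{1/10})$-uniform. Below, $\alpha$ and $\eps$ always satisfy
\begin{equation}\label{eq:range}
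\alpha\ge\delta^{1/10},\qquad \delta^{1/10}\le\eps\le 1/10 ,
\end{equation}
as we check at the end. Their values depend only on $\delta$, $\Lambda$ and the round number, so all nodes know them.

\smallskip
\emph{Sampling.} Let $U$ be $(\alpha,\eps)$-uniform. Keep each of its nodes independently with probability $p$, where $p\alpha\ge\delta^{1/2}$. The sample is $(p\alpha,2\eps)$-uniform w.h.p. Indeed, apply \eqref{eq:chernoff} with $\rho=\delta$, $\mu=2p\alpha$ and $r=\eps p\alpha$. Then $r^2/(3\rho\mu)\ge\delta^{-3/10}/6\ge\Lambda$.

\smallskip
\emph{Exchanges.} Let $A$ be $(\alpha,\eps)$-uniform and let $B$ be a disjoint $(\beta,\eps)$-uniform set, where $\lambda=\beta/\alpha\ge1$. Put $\kappa=(1-e^{-\lambda})/\lambda$ and $g=\lceil\delta^{-1/4}\rceil$. An \textbf{exchange} between $A$ and $B$ takes $\ordo(1)$ rounds and works as follows.
\begin{enumerate}
\item Each node picks a uniformly random group in $[g]$ and tells its neighbours. Let $A_i$ and $B_i$ be the parts of group $i$.
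\item Each $b\in B_i$ makes at most one offer. It goes to $a\in A_i$ with probability
\[
p(a,b)=\frac{g\,w(a,b)}{\alpha(1+2\eps)} .
\]
If $b$ makes no offer and $s(b)>0$, then $b$ is dismissed with probability $\kappa$.
\item Each $a\in A$ adds to its offers a Poisson number of dummy offers, with mean $\lambda s(a)$. If it now has any offers, it accepts one uniformly at random. A real offer gives a matching edge, and a dummy offer dismisses $a$.
\end{enumerate}

By sampling, w.h.p.\ every $A_i$ is $(\alpha/g,2\eps)$-uniform and every $B_i$ is $(\beta/g,2\eps)$-uniform. Fix such groups. Then $p(a,b)\le2\delta^{13/20}\le\eps$, and
\[
\sum_{a\in A_i}p(a,b)=1-s(b)\pm4\eps,\qquad
\sum_{b\in B_i}p(a,b)=\lambda\,(1-s(a)\pm4\eps).
\]
Because of the factor $1+2\eps$, the first sum is at most $1$ and the second at most $\lambda$. In particular, step~2 is well defined.

Count the real and dummy offers at $a$, possibly ignoring one given sender. The mean of this count is $\lambda\pm5\lambda\eps$, and $\sum_b p(a,b)^2\le\lambda\eps$. So the count is within distance $6\lambda\eps$ of a Poisson variable $\Pi$ with mean $\lambda$. Hence $a$ stays with probability $e^{-\lambda}\pm6\lambda\eps$. Since $\E[1/(1+\Pi)]=\kappa$, an offer made by $b$ is accepted with probability $\kappa\pm6\lambda\eps$. If $s(b)=0$, then $b$ makes an offer with probability at least $1-4\eps$. Thus every $b\in B$, with or without slack, stays with probability $1-\kappa\pm10\lambda\eps$.

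Let $A'$ and $B'$ be the sets of nodes that stay. For every $v\in Z$ we get
\[
\E\,w(v,B')=(1-\kappa)\,\beta\,(1-s(v))\pm12\lambda\eps\beta .
\]
The groups contribute independently to $w(v,B')$, each at most $2\beta/g$. We apply \eqref{eq:chernoff} with $\rho=2\beta/g$, $\mu=2\beta$ and $r=\eps\beta$. Here $r^2/(3\rho\mu)=\eps^2g/12\ge\delta^{-1/20}/12\ge\Lambda$. The same argument applies to $A'$. As $1-\kappa\ge1/e$ and $13e\le40$, the following hold w.h.p.
\begin{enumerate}
\item[(a)] The set $B'$ is $((1-\kappa)\beta,\,40\lambda\eps)$-uniform.
\item[(b)] If $\lambda=1$, then both $A'$ and $B'$ are $(\alpha/e,\,40\eps)$-uniform.
\item[(c)] If $\lambda\ge\Lambda$, then $A'$ is empty.
\end{enumerate}
For (c), note that $a$ has no real or dummy offer with probability at most $e^{-\lambda(1-4\eps)}\le e^{-\Lambda/2}$.

To \textbf{thin} a set, we split it in two by fair coins and run an exchange between the parts. By sampling and (b), this turns an $(\alpha,\eps)$-uniform set into an $(\alpha/e,80\eps)$-uniform set w.h.p.

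\smallskip
\emph{Batches.} Let $J=\lfloor\frac1{200}\log_\Lambda(1/\delta)\rfloor\ge1$ and $R=\lceil2\ln\Lambda\rceil$. Each node independently joins one of the batches $0,\dots,J$. It chooses batch $j$ with probability $\beta_j$ proportional to $\Lambda^{-j}$, so $\Lambda^{-j}/2\le\beta_j\le\Lambda^{-j}$. By sampling, batch $j$ is $(\beta_j,2\delta^{1/10})$-uniform w.h.p. Let $W$ be batch $J$. Since $\Lambda^{-J}\le\delta^{1/400}$, property~1 holds.

For $j=0,\dots,J-1$, stage $j$ thins what is left of batch $j$ exactly $R$ times. It then runs an exchange with the survivors as $A$ and batch $j+1$ as $B$. We claim that after $j$ stages, all batches before $j$ have left, and the rest of batch $j$ is $(\alpha_j,\eps_j)$-uniform, where
\[
\beta_j/e\le\alpha_j\le\beta_j,\qquad \eps_j=2\delta^{1/10}\Lambda^{12j}.
\]
This is true for $j=0$. If it is true for $j$, then the last exchange of stage $j$ has $\lambda=\beta_{j+1}e^R/\alpha_j\in[\Lambda,e^2\Lambda]$. By (c), all survivors of batch $j$ leave. By (a), we can take $\alpha_{j+1}=(1-\kappa)\beta_{j+1}$. The error grows during the stage by a factor of at most
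\[
80^R\cdot40\lambda\le 80\Lambda^{9}\cdot40e^2\Lambda\le\Lambda^{12}.
\]
This proves the claim, and the case $j=J$ gives property~2.

All errors are at most $\eps_J\le2\delta^{1/25}\le1/10$. Every set entering an exchange has $\alpha\ge\Lambda^{-J-2}\ge\delta^{1/10}$. Thus \eqref{eq:range} holds throughout. There are $\ordo(JR)=\ordo(\log n)$ exchanges. A node of $W$ takes part in one of them, and any other node in at most $R+2$.
\end{proof}

\subsection{From a graph to a plan}

We obtain plans by rehearsing a simple process. In each step, a node is selected with probability proportional to its current degree, and the selected nodes are deleted. This imitates a matching algorithm without choosing partners. It turns out that the nodes selected in the same step carry a plan. The degrees in step $t$ are estimated from the holders of ticket $t$, so all other nodes can sleep.

\begin{lemma}\label{lem:plan}
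Let the network have maximum degree at most $\Delta$, where $\Lambda^{64000}\le\Delta\le n$, and let $z=\Delta^{1/40}$. In $\ordo(\log^2n)$ rounds, we can compute a partition of the nodes into sets $Y,U,Z'_1,\dots,Z'_T$ and a set $P\subseteq Y$ such that the following hold w.h.p.
\begin{enumerate}
\item Every node has at most $2\Delta/z^8$ neighbours in $Y$. Every node of $U$ has at most $\Delta/z$ neighbours in $U$.
\item Each $Z'_t$ carries a $(1/z)$-plan.
\item Every node of positive slack has reserved a neighbour in $U$, and every node of $P$ has reserved a neighbour in $Y\setminus P$. No node is reserved twice.
\item The nodes of $P$ are awake for $\ordo(\log\log n)$ rounds and the others for $\ordo(1)$ rounds.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $z\ge\Lambda^{1600}$. By \eqref{eq:chernoff}, a sum $X$ of at most $\Delta$ independent variables in $[0,\rho]$ satisfies, w.h.p.,
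\begin{equation}\label{eq:crude}
X=\E X\pm\rho\Delta/z^{19}.
\end{equation}

\emph{The rehearsal.} There are $\lceil\log z\rceil$ periods of $8\Lambda$ steps each, so the number of steps is $T\le8\Lambda^2$. If step $t$ lies in period $k=0,1,\dots$, we put $D_t=\Delta/2^k$. Thus $\Delta/z\le D_t\le\Delta$. Let $\theta=\Delta/z^3$. Let $U_1$ contain all nodes, and let $L_0$ contain the nodes of degree less than $\theta$. Each node $v$ has independent uniform numbers $\xi_t(v)\in[0,1]$. Step $t\in[T]$ is defined as follows.
\begin{enumerate}
\item[(i)] Each node outside $L_0$ that has no ticket yet takes ticket $t$ with probability $z^{-12}$. Let $P_t$ be the set of these nodes.
\item[(ii)] Each node $v$ has the estimate
\[
\hd_t(v)=|N(v)\cap L_0|+z^{12}\,|N(v)\cap U_t\cap P_t| .
\]
We put $L_t=L_{t-1}\cup\{v\in U_t:\hd_t(v)<\theta\}$.
\item[(iii)] A node $v\in U_t\setminus L_t$ joins $Z_t$ if $\xi_t(v)\le h_t(v)$, where $h_t(v)=\hd_t(v)/(2D_t)$. We put $U_{t+1}=U_t\setminus Z_t$.
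\end{enumerate}
Nodes of $L_t$ are never selected, so $L_t\subseteq U_{T+1}$. Let $P=\bigcup_tP_t$. Independently of all this, each node becomes a \textbf{helper} with probability $z^{-8}$. Let $Y$ consist of $P$ and the helpers. We put $U=U_{T+1}\setminus Y$ and $Z'_t=Z_t\setminus Y$.

The tickets do not depend on the course of the rehearsal, so they can be drawn in advance. After two initial rounds, each node $v$ knows $N(v)\cap L_0$. A node $v$ with ticket $t$ must report one bit, namely whether $v\in U_t$. This depends only on its own data and on the tickets and bits of its neighbours with smaller tickets. So Lemma~\ref{lem:scan} applies, and afterwards every node can compute its whole history.

In one more round, each node announces whether it is in $Y$, the step $t$ in which it entered $L_t$ or $Z_t$, if any, and the two integers that determine its estimate in that step. The only further communication will be two uses of Lemma~\ref{lem:reserve}. This gives property~4 and the number of rounds.

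\smallskip
\emph{Degrees.} By \eqref{eq:crude}, w.h.p.\ every node $v$ satisfies
\begin{equation}\label{eq:sparse}
|N(v)\cap P|\le2T\Delta/z^{12},\qquad |N(v)\cap Y|\le2\Delta/z^8 .
\end{equation}
Let $d_t(v)=|N(v)\cap U_t|$. Given the steps before $t$, the mean of $\hd_t(v)$ is $d_t(v)$ minus the number of neighbours in $U_t$ that already have a ticket. By \eqref{eq:crude}, w.h.p.\ the estimate is within $\Delta/z^7$ of this mean. If \eqref{eq:sparse} also holds, then
\begin{equation}\label{eq:estimate}
\hd_t(v)=d_t(v)\pm2\Delta/z^7 .
\end{equation}
As $d_t$ does not increase with $t$, it follows that $d_t(y)\le2\theta$ for all $y\in L_t$.

Consider a period in which $D_t=D$. Suppose that $v$ survives it together with more than $D/2$ of its neighbours. Since $D/2>2\theta$, the node $v$ stays outside $L_t$ during the period. By \eqref{eq:estimate}, it has $h_t(v)\ge1/8$ in every step of the period. So all its $8\Lambda$ numbers $\xi_t(v)$ exceed $1/8$, an event of probability at most $e^{-\Lambda}$. Thus, w.h.p., $d_t(v)\le D_t$ for all $v\in U_t$, and $d_{T+1}(v)\le\Delta/z$ for all $v\in U_{T+1}$. This proves property~1. It also shows that
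\[
1/(2z^3)\le h_t(v)\le1\qquad\text{for all }v\in U_t\setminus L_t .
\]

\emph{The plans.} For adjacent nodes $u,v\in Z'_t$, we put
\[
w(u,v)=\frac{2D_t}{\hd_t(u)\,\hd_t(v)}=\frac{1}{h_t(u)\,\hd_t(v)} .
\]
This is symmetric, known to both endpoints, and at most $2\Delta/\theta^2\le1/z$. For $v\in Z'_t$, let $F(v)=(N(v)\cap L_t)\setminus Y$.

Given the rehearsal up to part (ii) of step $t$, the nodes $u\in U_t\setminus L_t$ join $Z_t$ independently with probabilities $h_t(u)$. By \eqref{eq:crude}, w.h.p.\ every node $v$ satisfies
\[
\sum_{u\in N(v)\cap Z_t}\frac1{h_t(u)}+|N(v)\cap L_t|=d_t(v)\pm2\Delta/z^{16}.
\]
By \eqref{eq:sparse}, omitting the nodes of $Y$ changes the left side by at most $4\Delta/z^5$. For $v\in Z'_t$, what is left is $\hd_t(v)\,w(v,Z'_t)+|F(v)|$. We use \eqref{eq:estimate} and divide by $\hd_t(v)\ge\Delta/z^3$ to obtain
\[
w(v,Z'_t)+|F(v)|/\hd_t(v)=1\pm5/z^2 .
\]
We set $s(v)=\min\{1,|F(v)|/\hd_t(v)\}$ if $|F(v)|\ge\hd_t(v)/(2z)$, and $s(v)=0$ otherwise. Since $1/(2z)+5/z^2\le1/z$, property~2 follows.

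\smallskip
\emph{The reservations.} We apply Lemma~\ref{lem:reserve} to the nodes of positive slack, with the lists $F(v)\subseteq U$. A node $y$ is listed by nodes of $Z'_t$ only if $y\in L_t$. In that case, the sum
\[
\sum_{v\in N(y)\cap Z_t}1/\hd_t(v)
\]
has conditional mean at most $d_t(y)/(2D_t)\le z^{-2}$. Its terms are at most $1/\theta$, so by \eqref{eq:crude} it is at most $2z^{-2}$ w.h.p. Nodes of positive slack have $1/|F(v)|\le2z/\hd_t(v)$. Summing over $t$, the congestion at $y$ is at most $4T/z\le1/\Lambda$.

Finally, we apply Lemma~\ref{lem:reserve} to the nodes $x\in P$, with the lists $N(x)\cap(Y\setminus P)$. Such a node has degree at least $\theta$. By \eqref{eq:crude}, w.h.p.\ at least $\Delta/z^{11}-\Delta/z^{19}$ of its neighbours are helpers. By \eqref{eq:sparse}, its list has at least $\Delta/(2z^{11})$ elements, and the congestion is again at most $4T/z$. This proves property~3.
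\end{proof}

\subsection{Degree loss and awake time}

The two lemmas combine into one \textbf{phase} of our algorithm.

\begin{theorem}\label{thr:phase}
Let the network have maximum degree at most $\Delta$, where $\Lambda^{64000}\le\Delta\le n$. In $\ordo(\log^2n)$ rounds, we can compute a matching such that the following hold w.h.p.
\begin{enumerate}
\item The remaining graph has maximum degree at most $\Delta^{1-1/32000}$.
\item Matched nodes are awake for $\ordo(\log\log n)$ rounds and unmatched nodes for $\ordo(1)$ rounds.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem:plan}, and then Lemma~\ref{lem:round} with $\delta=1/z$ to the disjoint sets $Z'_t$ in parallel. Let $W$ be the union of the sets produced by the latter lemma. Next, each node of $P$ and each unmatched node of positive slack is matched to the neighbour it has reserved. Now all of $P$ and all of $Z'_t\setminus W$ are matched, for every $t$. Only these nodes have been awake for more than $\ordo(1)$ rounds.

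Let $X=Y\cup W$. By \eqref{eq:crude}, w.h.p.\ every node has at most $\sigma=2\Delta z^{-1/400}$ neighbours in $X$. An unmatched node outside $X$ lies in $U$, so it has at most $\Delta/z+\sigma\le2\sigma$ unmatched neighbours. Consider the unmatched nodes of $X$ with at least $\Lambda\sigma$ unmatched neighbours outside $X$. With those neighbours as lists, the congestion is at most $1/\Lambda$. So Lemma~\ref{lem:reserve} matches all of these nodes in $\ordo(1)$ further rounds. The maximum degree is then at most $(\Lambda+1)\sigma$. Since $2(\Lambda+1)\le\Lambda^2\le z^{1/800}$, this is at most $\Delta z^{-1/800}=\Delta^{1-1/32000}$.
\end{proof}

\section{Completing the matching}\label{sec:small}

It remains to treat graphs of polylogarithmic degree. The three lemmas of this section adapt known techniques, and their proofs are in the appendix.

\subsection{Clusters}

Let $\nu$ be a known bound on the number of nodes in a connected component. A \textbf{cluster} is a set of nodes with a rooted spanning tree. Each of its nodes knows its parent, its depth and the \textbf{name} of the cluster, which is the identifier of the root. If a clock scans through the depths, a node needs to be awake only to talk to its parent and to its children. So a broadcast from the root takes $\ordo(\nu)$ rounds and $\ordo(1)$ awake rounds. The same holds for a convergecast, which may compute a minimum or a bitwise conjunction. A second scan lets us merge long chains of clusters at once.

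\begin{lemma}\label{lem:merge}
Suppose that disjoint clusters have keys in $[K]$, where $K\le n^{\ordo(1)}$, and that some of them have chosen an edge to a \textbf{parent} cluster with a smaller key. Then each tree of the resulting forest can be merged into one cluster in $\ordo(K\nu)$ rounds and $\ordo(1)$ awake rounds.
\end{lemma}

One step of Cole--Vishkin colour reduction provides keys from a small range. This gives the next lemma.

\begin{lemma}\label{lem:tree}
Every component can be turned into a single cluster deterministically, in $\ordo(\nu\log\nu\log n)$ rounds and $\ordo(\log\nu)$ awake rounds.
\end{lemma}

\subsection{Graphs of small degree}

The following lemma concerns the algorithm of \cite{Gha16}, run on the line graph. We assume that neighbours have exchanged identifiers.

\begin{lemma}\label{lem:shatter}
For maximum degree at most $\Delta\ge2$, a matching with the following properties can be computed in $\ordo(\log\Delta)$ rounds with $\ordo(\log\Delta)$-bit messages.
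\begin{enumerate}
\item Each edge lies in the remaining graph with probability at most $(2\Delta)^{-12}$.
\item W.h.p., each component of the remaining graph has at most $\Lambda(2\Delta)^5$ edges.
\end{enumerate}
\end{lemma}

We can now establish the worst-case bound.

\begin{theorem}\label{thr:worst}
A maximal matching can be computed w.h.p.\ with awake complexity $\ordo(\log\log n)$, using $\ordo(\log n)$-bit messages and $(\log n)^{\ordo(1)}$ rounds.
\end{theorem}

\begin{proof}
Starting from the degree bound $n$, we apply Theorem~\ref{thr:phase} repeatedly to the remaining graph. After $\ordo(\log\log n)$ phases, the maximum degree is at most $\Delta=\Lambda^{64000}$. A node is awake for $\ordo(1)$ rounds in each phase that leaves it unmatched. It is awake for $\ordo(\log\log n)$ rounds in the phase that matches it, and then it sleeps for good.

Next we apply Lemma~\ref{lem:shatter}, and we turn each remaining component into a cluster by Lemma~\ref{lem:tree} with $\nu=\Lambda(2\Delta)^5+1$. On the remaining graph, we run $\lceil\Lambda/\ln\Lambda\rceil$ independent trials of Lemma~\ref{lem:shatter} in parallel. Together, their messages have $\ordo(\log n)$ bits. A trial fails to be maximal on a given component with probability at most $\Lambda(2\Delta)^{-7}\le1/\Lambda$. So all trials fail there with probability at most $e^{-\Lambda}$.

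Each node records the trials in which it is matched or has only matched neighbours. A convergecast computes the conjunction of these bit strings, and the root broadcasts the index of a successful trial. The component adopts that trial. These steps take $\ordo(\log\Delta)=\ordo(\log\log n)$ awake rounds and polylogarithmically many rounds.

To make the awake bound hold in every execution, we let a node stop if it is about to exceed the bound. W.h.p.\ this never happens.
\end{proof}

\section{Making the average constant}\label{sec:average}

We now arrange that the algorithm of Theorem~\ref{thr:worst} is run on only an $\ordo(1/\log\log n)$ fraction of the nodes. In this section, $m$ is the number of nodes in the graph on which a procedure is called. The nodes do not know $m$.

\begin{definition}
An \textbf{$\eps$-procedure} computes a matching and a set $Q$ of \textbf{deferred} nodes such that every edge has a matched or deferred endpoint, and $\E|Q|\le\eps m$.
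\end{definition}

\subsection{Deferring a constant fraction}

We use another scan, in which most nodes draw one of the last few tickets. These are the cheap tickets in Lemma~\ref{lem:scan}.

\begin{lemma}\label{lem:base}
For every constant $\eps>0$, there is an $\eps$-procedure with cost $\ordo(1)$ and $\ordo(\log n)$ rounds. It designates a set $X\subseteq Q$ with $\E|X|=\ordo(m/\log n)$. The nodes of $X$ are awake for $\ordo(\log\log n)$ rounds and the others for $\ordo(\log\log\log n)$ rounds.
\end{lemma}

\begin{proof}
Let $b$ be a large constant integer. We first describe one \textbf{run}. Put $T=\lceil\log n\rceil+1$ and $q_t=2^{t-T}$. Initially all nodes are active. In step $t\in[T]$, each node without a ticket takes ticket $t$ with probability $q_t$, and the active nodes among these \textbf{fire}. The firing nodes and their neighbours become inactive. Thus each active node fires with probability $q_t$.

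Let $\tau(v)$ be the step in which $v$ becomes inactive. It exists because $q_T=1$. Let $C$ be the set of nodes $v$ with a neighbour that fires in step $\tau(v)$. This is a vertex cover: if $uv$ is an edge and $\tau(u)\le\tau(v)$, then either $u\in C$, or $u$ fires and $v\in C$.

A node fires exactly when no neighbour with a smaller ticket has fired. So, by Lemma~\ref{lem:scan}, each node $v$ can learn $\tau(v)$ and whether $v\in C$. Ticket $T-j$ is drawn with probability at most $2^{-j}$ and requires $\ordo(\log(j+2))$ awake rounds. The cost of the scan is therefore $\ordo(1)$.

For $t\le\tau(v)$, let $a_t(v)$ be $q_t$ times the number of active neighbours of $v$ at the start of step $t$. Let
\[
H(v)=\sum_{t\le\tau(v)}a_t(v),\qquad H^-(v)=\sum_{t<\tau(v)}a_t(v).
\]
By the union bound, $\Pr(v\in C)\le\E H(v)$. An active node $v$ survives step $t$ with conditional probability at most $e^{-a_t(v)}$. Hence the process that equals $\exp(\sum_{i\le t}a_i(v))$ for $t<\tau(v)$, and zero afterwards, is a supermartingale. It follows that $\Pr(H^-(v)\ge y)\le e^{-y}$ for all $y\ge0$. Since $a_1(v)\le1$ and $a_{t+1}(v)\le2a_t(v)$, we have $H(v)\le3H^-(v)+1$. Thus $\E[H(v)^2]\le25$.

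Give each edge $uv$ the value $x(uv)=q_{\min\{\tau(u),\tau(v)\}}$, and let $\ell(v)$ be the total value of the edges at $v$. Then $\ell(v)\le H(v)\le2\ell(v)$. So the expected total value of all edges is at least $\E|C|/4$. The edges at nodes with $\ell(v)>b$ have total value at most $\sum_v\ell(v)^2/b$, whose expectation is at most $25m/b$.

We mark each edge independently with probability $x(uv)/(4b)$. The marked edges that touch no other marked edge form a matching $M$. If $\ell(u),\ell(v)\le b$, then $uv$ joins $M$ with probability at least $x(uv)/(8b)$. Therefore
\begin{equation}\label{eq:cover}
\E|C|\le32b\,\E|M|+100m/b .
\end{equation}

The procedure makes $b^2$ runs. After each run, it puts into $X$ the nodes whose ticket was at most $T-\log\log n$. It then deletes these nodes and the matched nodes. A node joins $X$ with probability at most $2/\log n$ per run. This gives the bounds on $\E|X|$ and on the awake times.

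Let $Q$ consist of $X$ and the nodes that lie in at least half of the $b^2$ covers. An edge that is never deleted meets every cover, so it has an endpoint in $Q$. The matchings have at most $m/2$ edges in total. By \eqref{eq:cover},
\[
\E|Q\setminus X|\le\frac2{b^2}\,(16bm+100bm)=\frac{232m}{b}.
\]
So $\E|Q|\le\eps m$ when $b$ and $n$ are large enough.
\end{proof}

\subsection{Composing procedures}

Once a small vertex cover is known, we first let it interact with a sample of the other nodes. After that, most nodes outside the cover have no neighbours left.

\begin{lemma}\label{lem:compose}
Let $0<p\le1$. Let $\mathcal A$ be a $p^2$-procedure of cost $c_1$ that designates a possibly empty subset $X$ of its deferred nodes. Let $\mathcal B$ be an $\eps$-procedure of cost $c_2$, where $\eps\le p$. From one call of $\mathcal A$, two calls of $\mathcal B$ and $\ordo(1)$ further rounds, we can build a procedure with the following properties.
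\begin{enumerate}
\item Its cost is at most $c_1+11pc_2+\ordo(1)$.
\item It defers $X$ and the nodes deferred by the calls of $\mathcal B$. Every edge has a matched or deferred endpoint, and the expected number of deferred nodes is at most $\E|X|+11p\eps m$.
\item A node that is put into $X$, or is deferred by a call of $\mathcal B$, takes part in no later call.
\end{enumerate}
\end{lemma}

\begin{proof}
We call $\mathcal A$ and delete $X$ and the matched nodes. Let $C$ be the set of nodes deferred by $\mathcal A$ that are left, and let $I$ be the set of all other nodes that are left. Then $I$ is independent and $\E|C|\le p^2m$.

Each node of $I$ joins a sample $S$ independently with probability $p$. We call $\mathcal B$ on $C\cup S$, and we let $Q_1$ be the set it defers. Let $C'$ consist of the unmatched nodes of $C\setminus Q_1$, and let $I'=N(C')\cap(I\setminus S)$. We then call $\mathcal B$ on $C'\cup I'$. This set contains every edge that so far has no endpoint that is matched or in $X\cup Q_1$.

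It suffices to show that the two calls have at most $11pm$ participants in expectation. We have $\E|C\cup S|\le2pm$, and hence $\E|Q_1|\le2p^2m$. After the first call, each node of $N(C')\cap S$ is in $Q_1$ or is matched to a node of $C$. Thus $|N(C')\cap S|\le|C|+|Q_1|$.

Fix the outcome of $\mathcal A$. For $D\subseteq C$, put
\[
f(D)=\tfrac p2\,|N(D)\cap I|-|N(D)\cap S| .
\]
Since $1-p+p/e\le e^{-p/2}$, we have $\E\,e^{f(D)}\le1$. By Jensen's inequality,
\[
\E\max_{D}f(D)\le\ln\sum_{D}\E\,e^{f(D)}\le|C| .
\]
Taking $D=C'$ and averaging over the outcome of $\mathcal A$, we get
\[
\E|I'|\le\frac2p\,\bigl(2\,\E|C|+\E|Q_1|\bigr)\le8pm .
\]
So the second call has at most $9pm$ participants in expectation.
\end{proof}

\begin{theorem}\label{thr:main}
There is a randomized algorithm that computes a maximal matching with high probability and has awake complexity $\ordo(\log\log n)$ and node-averaged awake complexity $\ordo(1)$. It uses $\ordo(\log n)$-bit messages and $(\log n)^{\ordo(1)}$ rounds.
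\end{theorem}

\begin{proof}
Let $p=2^{-8}$, so that $11p\le1/16$. Let $\mathcal A_0$ be the $p^2$-procedure of Lemma~\ref{lem:base}. Let $\mathcal A_{r+1}$ be obtained from Lemma~\ref{lem:compose} with $\mathcal A=\mathcal A_0$ and $\mathcal B=\mathcal A_r$. Then $\mathcal A_r$ is an $\eps_r$-procedure of cost $\gamma_r$, where
\[
\eps_{r+1}\le\eps_r/16+\ordo(1/\log n),\qquad \gamma_{r+1}\le\gamma_r/16+\ordo(1).
\]
In particular, $\eps_r\le p$ and $\gamma_r=\ordo(1)$ for all $r$.

Take $r=\lceil\frac12\log\log\log n\rceil$. Then $\eps_r\le(\log\log n)^{-2}$, and $\mathcal A_r$ makes $2^{r+1}-1=\ordo(\sqrt{\log\log n})$ calls of $\mathcal A_0$. A node is awake for $\ordo(\log\log\log n)$ rounds in each call that does not put it into $X$. If a call puts it into $X$, it is awake for $\ordo(\log\log n)$ rounds there and takes part in no later call. Hence $\mathcal A_r$ has awake complexity $\ordo(\log\log n)$.

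Finally, we apply Lemma~\ref{lem:compose} with $p=1/\log\log n$, $\mathcal A=\mathcal A_r$ and $X=\emptyset$. As $\mathcal B$ we take the algorithm of Theorem~\ref{thr:worst}, which defers nothing and has cost $\ordo(\log\log n)$. The resulting awake complexity is $\ordo(\log\log n)$ in every execution. The matching is maximal unless a call of $\mathcal B$ fails. This has probability at most $1/n$, so such executions add only $\ordo(1)$ to the cost. The total cost is $\gamma_r+11p\cdot\ordo(\log\log n)+\ordo(1)=\ordo(1)$.
\end{proof}

\section{A deterministic algorithm based on Cole \& Vishkin}\label{sec:det}

Without random tickets, we scan the full range of identifiers. We contract the network until it splits into a few oriented forests, and we then colour the forests as in \cite{PR,AHHK}. We use the fact that a rooted forest with distinct $\ordo(\log n)$-bit identifiers can be properly $3$-coloured in $\ordo(\log^*n)$ rounds \cite{CV,GPS}.

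\begin{theorem}\label{thr:det}
With messages of unbounded size, a maximal matching can be computed deterministically with awake complexity $\ordo(\log n/\log\log n)$ in $n^{\ordo(1)}$ rounds.
\end{theorem}

\begin{proof}
With unbounded messages, one round of communication between adjacent clusters can be simulated by an ordinary round, a convergecast and a broadcast. This takes $\ordo(n)$ rounds and $\ordo(1)$ awake rounds.

Let $k=\lceil\sqrt{\log n}\,\rceil$. Initially, every node is an \textbf{open} cluster. An iteration works in the adjacency graph of the open clusters. Call a cluster \textbf{heavy} if it has more than $k$ neighbours there. The clusters with no heavy cluster within distance two are \textbf{closed}. Every other cluster takes the key $(x,d)$, where $x$ is the least name of a heavy cluster within distance two, and $d$ is the distance to that cluster. If $d>0$, then the next cluster on a shortest path has a lexicographically smaller key, and it is chosen as the parent. We merge the resulting trees by Lemma~\ref{lem:merge}.

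The roots of these trees are heavy and are at distance at least three from each other. Their neighbourhoods are therefore disjoint, and the number of open clusters drops by a factor of at least $k$. After $\ordo(\log n/\log k)$ iterations, all clusters are closed.

Order the clusters by closing time, and then by name. When a cluster was closed, it was not heavy, and all later clusters are unions of clusters that were open in that iteration. So each cluster has at most $k$ later neighbours. For $i\in[k]$, let each cluster point to its $i$th later neighbour, if there is one. This splits the cluster graph into $k$ rooted forests, which we $3$-colour in parallel.

We now go through the $3k$ pairs of a forest and a colour. For each pair, the clusters of that colour and their children form disjoint stars, possibly without leaves. The centre of each star collects the subgraph induced by the nodes of the star. It extends the current matching greedily within this subgraph and reports the result. Every edge of the network lies within some star at some time, so the final matching is maximal. The awake complexity is $\ordo(\log n/\log k+\log^*n+k)=\ordo(\log n/\log\log n)$.
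\end{proof}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:merge}:}

\begin{proof}
Consider a cluster that has chosen the edge $uv$, where $u$ is its own endpoint. It first moves its root to $u$. A convergecast sends the old depth of $u$ along the path to the old root. Each node on this path takes the sender as its new parent and obtains its new depth by subtraction. In a pass that follows the old broadcast timetable, every other node sets its new depth to that of its parent plus one. The node $u$ takes $v$ as its parent and learns the key of the cluster of $v$.

A clock now scans through the keys, with a block of $\nu+1$ rounds for each key. In its own block, a cluster broadcasts its final name and an offset to be added to its depths. In the last round of the block, its nodes announce their final name and depth. A cluster without a parent keeps its name and uses the offset zero. In any other cluster, $u$ obtains the name and the offset from $v$, by waking up in the last round of the block of the parent cluster. That block comes earlier because its key is smaller. Every node is awake for $\ordo(1)$ rounds.
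\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:tree}:}

\begin{proof}
We start with singleton clusters and repeat the following $\lceil\log\nu\rceil$ times. Each cluster that is not a whole component picks an outgoing edge by a convergecast. The cluster at the other end is its \textbf{target}. Two clusters are \textbf{linked} if one is the target of the other. As in \cite{CV}, a cluster takes as its colour the first position at which its name differs from the name of its target, together with its own bit in that position. There are $\ordo(\log n)$ colours, and linked clusters have different colours.

We use the colours as keys. A cluster that is linked to clusters of smaller colour chooses one of them as its parent. A cluster that now has neither a parent nor a child takes a key larger than all colours and chooses its target as its parent. This target has a larger colour, so it already has a parent and keeps its key. Thus parents have smaller keys, and every tree contains at least two clusters.

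We apply Lemma~\ref{lem:merge}. This at least halves the number of clusters in each unfinished component. An iteration takes $\ordo(\nu\log n)$ rounds and $\ordo(1)$ awake rounds.
\end{proof}

\noindent\textbf{Proof of Lemma \ref{lem:shatter}:}

\begin{proof}
The process and the notion of a golden step are from \cite{Gha16}. Adjacency and distance between edges refer to the line graph of the input. An edge is \textbf{live} while both its endpoints are unmatched. Each live edge $f$ has a probability $p(f)$, initially $1/2$. Let $d(f)$ be the sum of these probabilities over the live edges adjacent to $f$, and call $f$ \textbf{light} if $d(f)<2$.

In one step, each live edge $f$ is marked with probability $p(f)$ by its endpoint with the smaller identifier. Marked edges with no marked neighbour join the matching. Then $p(f)$ is replaced by $\min\{2p(f),1/2\}$ if $f$ was light, and by $p(f)/2$ otherwise. We run $R=\ordo(\log\Delta)$ steps, so all values have $\ordo(\log\Delta)$ bits.

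A step is \textbf{golden} for a live edge $f$ in the following two cases.
\begin{enumerate}
\item The edge $f$ is light and $p(f)=1/2$.
\item We have $d(f)\ge1$, and light edges contribute at least a tenth of $d(f)$.
\end{enumerate}
Since $1-p\ge4^{-p}$ for $p\le1/2$, a light edge has no marked neighbour with probability at least $1/16$. In case~1, the edge $f$ is therefore matched with probability at least $1/32$. In case~2, expose the marks of its light neighbours until a marked one is found. One is found with probability at least $1-e^{-1/10}$, and it is then matched with probability at least $1/16$. So in a golden step, $f$ ceases to be live with probability at least $1/200$. Given the earlier steps, this event depends only on the new marks within distance two of $f$.

Suppose that $f$ stays live and has $g$ golden steps. Let $\varphi=0$ if $f$ is light, and $\varphi=1+\lfloor\log_{3/2}(d(f)/2)\rfloor$ otherwise. Initially $\varphi=\ordo(\log\Delta)$. The value $d(f)$ at most doubles in a step, so $\varphi$ grows by at most two in case~2. Outside case~2, either $d(f)<1$, or $d(f)$ is multiplied by at most $2/10+9/20<2/3$. Then $\varphi$ does not grow, and it drops if $f$ is not light.

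Hence $f$ fails to be light in at most $h=3g+\ordo(\log\Delta)$ steps. Only these steps halve $p(f)$, so at most $h$ steps have $f$ light and $p(f)<1/2$. All other steps are golden. Thus $R\le7g+\ordo(\log\Delta)$. We choose $R=\ordo(\log\Delta)$ so large that this forces $(199/200)^g\le(2\Delta)^{-12}$.

Let $F$ be a set of edges at pairwise distance at least five. Given the earlier steps, they cease to be live in the next step independently. Consider the indicator that all edges of $F$ are live, multiplied by $(200/199)^G$, where $G$ is the total number of their golden steps so far. This is a supermartingale. Hence all edges of $F$ stay live with probability at most $(2\Delta)^{-12|F|}$. The case $|F|=1$ is property~1.

Finally, consider a remaining component with more than $\Lambda(2\Delta)^5$ edges. Each edge has at most $(2\Delta)^5$ edges within distance four. So we can pick $\Lambda$ edges of the component one by one, each new edge at distance exactly five from the set of earlier ones. Such a set spans a tree in the graph that joins edges at distance five, and this graph has degree at most $(2\Delta)^5$. There are therefore at most $n^2(4(2\Delta)^5)^\Lambda$ such sets. One of them stays live with probability at most $n^2(4(2\Delta)^{-7})^\Lambda\le n^2e^{-\Lambda}$. This proves property~2.
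\end{proof}

\end{document}
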